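\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\So}{\Sigma^\circ}
\newcommand{\St}{\tilde\Sigma}
\newcommand{\loc}{\mathrm{loc}}

\title{Competitive Hele-Shaw flow in a homotopy class,\\ Strebel differentials and interface erosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the competitive Hele-Shaw flow of Viklund and Witt Nystr\"om, droplets on a Riemann surface push against each other and against themselves within a fixed homotopy class. They conjectured that the flow exists for all time, converges to a stationary solution, and is the scaling limit of a lattice model called interface erosion. We give a weak formulation as a single differential inequality on a covering surface. It keeps the homotopy class and lets only null-homotopic self-contacts dissolve. We prove that weak solutions exist globally, are unique, and converge to the quadratic differential selected by the homotopy class, which for one source per droplet is Strebel's. On a closed surface the convergence is exponential when the critical graph is trivalent. We then show that the conjecture on interface erosion is false as stated, because a positive fraction of the walkers is lost at microscopic self-contacts. After one change in the stopping rule, the model follows the weak flow for times exponentially long in the number of sites.
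\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and definition of the model}

\subsubsection*{Competitive Hele-Shaw flow}
Let $\Sigma$ be a Riemann surface of finite type and $\St$ the closed surface obtained by filling in its punctures. Let $m$ be the area measure of a conformal metric on $\Sigma$. We assume only that $m$ has a continuous density with finitely many zeros, so infinite area and the cone points of a translation surface are allowed.

We recall the model of \cite{VW}. There are $n$ disjoint droplets $D^i$. Each is the interior of a closed piecewise regular curve $\gamma^i$, and is a union of simply connected domains. The curves may touch themselves and each other, but do not cross. The rest of the surface is called \emph{air}. The droplet $D^i$ contains a nonempty finite set $S_i$ of sources $z_j$ with weights $a_j>0$. Its pressure is $\sum_{z_j\in S_i}a_jG_{D^i}(\cdot,z_j)$, where the Green's function has the singularity $\log|z-z_j|^{-1}$. The normal velocity of an interface is minus the sum of the pressure gradients from its two sides, also when the same droplet lies on both sides. Interfaces never cross a source or a puncture. Their homotopy classes in
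\[
\So=\Sigma\smallsetminus S,\qquad S=\textstyle\bigcup_iS_i,
\]
are therefore conserved. As in the convergence part of \cite[Conjecture~1]{VW}, we assume throughout that
\begin{equation}\label{H}
n\ge2\ \text{ if }\Sigma\cong\CC,\qquad n\ge3\ \text{ if }\Sigma\cong\hat\CC.
\end{equation}
We put $\mu=2\pi\sum_ja_j\delta_{z_j}$ and write $|\mu|$ for its mass. Laplacians are regarded as measures, so that they are conformally invariant.

\subsubsection*{Labels}
Knowing which droplet occupies each point does not determine the motion, since it does not tell us where a droplet pushes against itself. We record this on a covering surface.

Fix disjoint closed discs $E_i\subset\Sigma$, with $S_i$ in the interior of $E_i$, whose boundaries represent the given homotopy classes. Consider the covering of $\So$ with fundamental group $\pi_1(E_i\smallsetminus S_i)$. It contains a copy of $E_i\smallsetminus S_i$. Filling in $S_i$ in this copy gives a surface $\Omega_i\supset E_i$ homeomorphic to the plane. Put
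\[
\Omega=\Omega_0\sqcup\Omega_1\sqcup\dots\sqcup\Omega_n,\qquad \Omega_0=\So.
\]
We call the points of $\Omega$ over $x\in\Sigma$ the \emph{labels} at $x$. The label in $\Omega_0$ stands for air. A homotopy from $\partial E_i$ to $\gamma^i$ lifts to $\Omega_i$, and the interior of the lifted curve projects bijectively onto $D^i$. A droplet configuration thus selects one label at almost every point.

We pull $m$ back to $\Omega$, and regard $\mu$ also as a measure on $\bigcup E_i\subset\Omega$. For a function or measure $v$ on $\Omega$, let $\bar v$ be its sum over the fibres, viewed on $\Sigma$ or pulled back to $\Omega$. Put
\[
\hat v=2v-\bar v.
\]
Thus $\hat v$ is the value at one label minus the sum of the values at all the others.

A \emph{state} is a measurable $\rho:\Omega\to[0,1]$ with $\bar\rho\le1$. It is \emph{pure} if it is the indicator of one label at almost every point. We put
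\[
d(\rho,\rho')=\int_\Sigma\big(1-\overline{\rho\rho'}\big)\,dm.
\]
For pure states this is the area of the set where the labels differ.

A function $u\ge0$ on $\Omega$ is \emph{segregated} if it vanishes on $\Omega_0$ and, over almost every point, is positive at no more than one label. Fix $G_0\ge0$ on $\Omega$, supported in $\bigcup E_i$, smooth off $S$, and equal to $a_j\log|z-z_j|^{-1}$ near each source. A \emph{pressure} is a segregated $u$ such that $u-G_0$ is bounded above and its \emph{flux}
\[
\nu=\Delta u+\mu
\]
is a nonnegative measure without atoms. The lifted Green's function of a configuration, extended by zero, is a pressure.

\begin{df}[Weak solution]\label{def:weak}
A weak solution is a family of states $\rho_t$ with $\int_\Omega|\rho_t-\rho_s|\,dm\le C|t-s|$, for which there is a measurable family of pressures $u_t$, defined for almost every $t$, such that $u_t(1-\rho_t)=0$ and
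\begin{equation}\label{weak}
(\rho_t-\rho_s)\,m\ \ge\ \int_s^t\hat\nu_r\,dr\qquad\text{on }\Omega,\quad s<t.
\end{equation}
\end{df}

To read \eqref{weak}, consider an arc separating two different labels, with fluxes $f^-$ and $f^+$. One label must gain area at rate at least $f^--f^+$ and the other at rate at least $f^+-f^-$. The total cannot increase, so both are equalities.

\subsection{Existence of the flow}
Finding a weak formulation is posed as an open problem in \cite[Section~1.2]{VW}, where global existence and uniqueness are also conjectured.

\begin{thm}[Well-posedness]\label{thm:A}
For every pure state $\rho_0$ there is a unique weak solution $(\rho_t)_{t\ge0}$ starting from $\rho_0$, and $\rho_t$ is pure for all $t$. For any two weak solutions, $t\mapsto d(\rho_t,\rho'_t)$ is nonincreasing.
\end{thm}

Call a solution in the sense of \cite{VW} \emph{tame} if two conditions hold. First, the parametrized interfaces are locally Lipschitz in time and parameter, except at finitely many instants when slits are removed. Second, at almost every time their union is a finite graph with regular edges. An edge is a \emph{null-homotopic contact} if it has the same label on both sides and nonzero pressure on at least one. The loop that such an edge closes up can be deformed into the droplet's own disc $E_i$ without crossing sources or punctures.

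\begin{prop}\label{prop:classical}
A tame solution which, at almost every time, has no null-homotopic contact is a weak solution. In particular it is determined by its initial state.
\end{prop}

Theorem~\ref{thm:A} and Proposition~\ref{prop:classical} are proved in Section~\ref{sec:weak}.

\begin{rem}
At a null-homotopic contact the weak flow lets the two sides merge, as the classical weak Hele-Shaw flow does \cite{GV}, whereas \cite{VW} keeps them apart. If the contact encloses air, one can puncture $\Sigma$ at a point of that air. The two sides then get different labels, and our results describe the unmerged flow until the puncture is reached.
\end{rem}

\subsection{Convergence to the quadratic differential}
The reduced Green's energy of a configuration $\mathcal D$ is $I(\mathcal D)=\sum_ja_jc_j$, where its pressure equals $a_j\log|z-z_j|^{-1}+c_j+o(1)$ near $z_j$. It increases with the droplets. We use the following result, \cite[Proposition~1.8 and Theorem~1.7]{VW}. Under \eqref{H}, $I$ has a maximizer $\mathcal D_*$ among the configurations in the given homotopy class, and $\mathcal D_*$ is a stationary solution. If $P$ is its pressure, then $\varphi=(\partial_zP)^2dz^2$ extends to a meromorphic quadratic differential on $\St$. The complement of the droplets is a finite graph $\Gamma$ of vertical trajectories of $\varphi$. When each droplet has one source, $\varphi$ is Strebel's differential \cite{St}. Let $\rho_*$ be the state of $\mathcal D_*$.

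\begin{thm}[Convergence]\label{thm:B}
For every compact $A\subset\Sigma$,
\[
\int_A\big(1-\overline{\rho_t\rho_*}\big)\,dm\longrightarrow0\qquad(t\to\infty),
\]
uniformly over all weak solutions on $[0,\infty)$. If $\Sigma$ is closed and all vertices of $\Gamma$ are trivalent, there are $C,\lambda>0$ such that every weak solution satisfies
\[
d(\rho_t,\rho_*)\le Ce^{-\lambda t}.
\]
\end{thm}

The proof is in Section~\ref{sec:stat}. With one source per droplet, trivalence is the generic case: it defines the top-dimensional cells of the ribbon graph decomposition \cite{Ko}. In Section~\ref{sec:six} we give an example with six-valent vertices in which $d(\rho_t,\rho_*)\ge ct^{-2}$.

\subsection{Interface erosion}
Let $\Sigma$ be a closed square-tiled translation surface with its flat metric. Subdivide it into squares of side $1/N$, and choose a \emph{source square} containing each source. In interface erosion \cite[Definition~1.10]{VW} the interfaces run along the sides of the squares. Each source emits random walkers at the times of a Poisson process. A walker stops when it first crosses an interface. Unless the square just entered is a source square, all curves through the crossed side are then pushed around that square, and slits are removed.

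We let $z_j$ emit at rate $2\pi a_jN^2$. Conjecture~2 of \cite{VW} states that the process converges to the competitive Hele-Shaw flow. It is written without the factor $2\pi$, which is needed to match the amount of fluid injected. The conjecture fails even with this factor.

\begin{thm}[Interface erosion is too slow]\label{thm:C}
Let $n=1$ and let the initial interfaces converge uniformly to that of a droplet $D_0$. Suppose that for some $T>0$ the lattice droplet $D^N_T$ converges to a deterministic set $D_T$, in the sense that the area of the symmetric difference tends to zero in probability. Then
\[
m(D_T\smallsetminus D_0)\le\frac{|\mu|T}{1+2^{-147}}.
\]
\end{thm}

A Hele-Shaw droplet gains area exactly $|\mu|T$ before it first touches itself. Hence a small round disc on the square torus, with the source at its centre, is a counterexample.

The loss has a simple cause. Pushing the curves around a square gives that square the label of the lifted walker, and changes no other label. A walker stopped at a null-homotopic contact therefore changes no label at all. We repair the model by letting such walkers continue.

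\begin{df}[Labelled interface erosion]\label{def:lie}
The \emph{sites} are the lifts to $\Omega$ of the non-source squares, together with the copies of the source squares in $\bigcup E_i$. One site over each square is occupied, and $\rho^N_t$ is the corresponding pure state. Each walker is lifted to $\Omega$ and stops at the first unoccupied site it enters. That site replaces the occupied site over the same square. A walker which enters a source square other than through its copy in $\bigcup E_i$ is discarded.
\end{df}

\begin{thm}[Scaling limit for all times]\label{thm:D}
Suppose that $d(\rho^N_0,\rho_0)\to0$, where $\rho_0$ is pure, and let $\rho_t$ be the weak solution starting from $\rho_0$. For every $\eps>0$ there is $c>0$ such that, for all large $N$,
\[
\PP\Big(\sup_{0\le t\le e^{cN^2}}d(\rho^N_t,\rho_t)>\eps\Big)\le e^{-cN^2}.
\]
\end{thm}

Together with Theorem~\ref{thm:B}, this shows that the random droplets settle on the domains cut out by $\varphi$ and stay there. Theorems~\ref{thm:C} and~\ref{thm:D} are proved in Section~\ref{sec:lattice}.

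\subsection{Further remarks}
\paragraph{Earlier work.}
Internal DLA, which has one phase, is known to converge to Hele-Shaw and Stefan problems \cite{GQ,LP}. For Propp's competitive erosion with two colours, the equilibrium interface was identified on the cylinder in \cite{GLPP}, and in planar domains with spread-out sources in \cite{GP}. The Lyapunov function of Section~\ref{sec:stat} is an analogue of the one used in \cite{GP}. These models have no topological constraint.

The notation $\hat v$ and the variations in Lemma~\ref{lem:step} come from Conti, Terracini and Verzini \cite{CTV}. The subharmonicity of the distance between two segregated states is a known route to uniqueness \cite{WZ,DSS}; see \cite{KSS} for the related theory of multiphase quadrature domains. Wolf \cite{Wo} and Gupta and Wolf \cite{GW} constructed quadratic differentials from harmonic maps to graphs and trees, and our stationary pressure is such a map. Gustafsson and Lin \cite{GL} lifted the one-phase flow to covering surfaces. Doubling of variables is due to Kruzhkov \cite{Kr}, and was used in the time variable by Otto \cite{Ot}.

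\paragraph{What remains open.}
We prove the two conjectures of \cite{VW} in the modified forms above. We do not show that weak solutions have piecewise regular interfaces, and our convergence statements are in measure. We do not construct a global flow that retains null-homotopic contacts. Theorem~\ref{thm:C} does not exclude that the original lattice model has a limit with a smaller, possibly direction-dependent, speed.

\section{Preliminaries}
Null sets and densities refer to Lebesgue measure in local coordinates. Norms on $\St$ refer to a fixed smooth metric. Over a small disc in $\So$, we write $v_\alpha$ for the restriction of $v$ to the sheet $\alpha$.

\subsection{Loops that do not lift}
\begin{lemma}\label{lem:loop}
There is a loop $\ell$ in $\Sigma\smallsetminus\bigcup E_i$ which has no closed lift to any of $\Omega_1,\dots,\Omega_n$. Small circles around punctures have no such lift either.
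\end{lemma}

\begin{proof}
Choose $z^k\in S_k$ and let $\Sigma_i=\Sigma\smallsetminus\{z^k:k\ne i\}$. Since $\Omega_i$ is simply connected and projects into $\Sigma_i$, a loop with a closed lift to $\Omega_i$ is contractible in $\Sigma_i$. If $\Sigma$ is not simply connected, take any $\ell$ that is not contractible in $\Sigma$. Otherwise take a loop in the plane with winding number $k$ around $z^k$ for each $k$; by \eqref{H} it is not contractible in any $\Sigma_i$. A circle around a puncture is contractible in $\Sigma_i$ only if $\Sigma_i\cong\CC$, which \eqref{H} excludes.
\end{proof}

Let $v$ be segregated with $\nabla v\in L^2(\Omega)$, and consider a smooth family of parallel loops homotopic to $\ell$ in $\So$. On almost every one of them the branches of $v$ are absolutely continuous, and
\begin{equation}\label{zero}
\bar v\text{ vanishes somewhere on the loop.}
\end{equation}
Otherwise the label at which $v$ is positive would trace a closed lift. We have $|\nabla\bar v|^2=\overline{|\nabla v|^2}$. So \eqref{zero} bounds the average of $\bar v$ over the family by $C\|\nabla v\|_2$, and the Poincar\'e--Sobolev inequality gives
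\begin{equation}\label{poincare}
\|\bar v\|_{L^q(\St)}\le C_q\|\nabla v\|_{L^2(\Omega)},\qquad q<\infty.
\end{equation}

\subsection{Pressures}
Off $S$, a pressure $u$ is subharmonic and locally bounded, hence in $H^1_\loc$. We use its upper semicontinuous representative, for which every point off $S$ is a Lebesgue point. If $u(y)>0$, then $\{u>0\}$ has density one at $y$. Hence $u$ is segregated at every point.

A bounded subharmonic function extends across a point without creating an atom. Applying this at punctures to $\bar u$, and at sources to $\bar u-u$, we get
\[
\Delta\bar u=\bar\nu-\mu\ \text{ on }\St,\qquad\Delta\hat u=\hat\nu-\mu\ \text{ on }\Omega,\qquad\nu(\Omega)=|\mu|.
\]
If $\psi\ge0$ is Borel and $\bar\psi$ is bounded, then $\int\psi\,d\hat\nu=\int\hat\psi\,d\nu$. Weak solutions therefore satisfy
\begin{equation}\label{tested}
\int_\Omega\psi\,(\rho_t-\rho_s)\,dm\ge\int_s^t\!\!\int_\Omega\hat\psi\,d\nu_r\,dr.
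\end{equation}

Testing $-\Delta\bar u\le\mu$ against a truncation gives
\begin{equation}\label{trunc}
\int_\Omega|\nabla\min(u,k)|^2\le k|\mu|,\qquad k>0.
\end{equation}
By \eqref{poincare}, the set $\{\bar u\ge k\}$ has area at most $C_qk^{-q/2}$. With Rellich's theorem for the truncations, this gives the following uniform statement.
\begin{equation}\label{compact}
\begin{gathered}
\text{The functions $\bar u$ are bounded in each $L^q(\St)$, $q<\infty$,}\\
\text{and precompact in $L^1(\St)$; the functions $u$ are precompact in $L^1_\loc(\Omega)$.}
\end{gathered}
\end{equation}

Let $Z(u)$ be the set of $x\in\So$ such that $\bar u(x)=0$ but $x$ is not a density point of $\{\bar u=0\}$. It is a null set.

\begin{lemma}\label{lem:density}
The restriction of $\nu$ to $\{u=0\}$ is carried by the fibres over $Z(u)$.
\end{lemma}

\begin{proof}
Suppose $u(y)=0$ and $y$ lies over $x\notin Z(u)$. Either $x$ is a density point of $\{\bar u=0\}$, or $u$ is positive at another label over $x$. In both cases $y$ is a density point of $\{u=0\}$.

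Let $M(r)$ be the supremum of $u$ on $B(y,r)$, and $\eta(r)$ the fraction of this disc on which $u>0$. The sub-mean value inequality gives $M(r)\le4\eta(2r)M(2r)$. Since $\eta(r)\to0$, iteration gives $M(r)=o(r^2)$. Testing against a bump function, $\nu(B(y,r))\le CM(2r)=o(r^2)$. A Radon measure gives no mass to the set of points at which its density is zero.
\end{proof}

\subsection{Kato's inequality}
We use the following standard chain rule, which underlies Kato's inequality for measures \cite{BP}. Suppose $f\in H^1_\loc\cap L^\infty_\loc$, $\Delta f$ is a Radon measure, and $\Theta\in C^2$. Then
\begin{equation}\label{chain}
\Delta\Theta(f)=\Theta'(f)\,\Delta f+\Theta''(f)|\nabla f|^2,
\end{equation}
with $f$ defined by its Lebesgue values.

\begin{lemma}\label{lem:kato}
Let $u,u'$ be pressures with fluxes $\nu,\nu'$, and let $w=\overline{|u-u'|}$. Let $\sigma:\Omega\to[-1,1]$ be Borel and equal to $\operatorname{sign}(u-u')$ where $u\ne u'$. Let $\theta\ge0$ be bounded, nondecreasing and $C^1$. Then
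\[
\int_\Omega\theta(w)\,\sigma\,d(\nu-\nu')\le-\int_\Sigma\theta'(w)|\nabla w|^2.
\]
\end{lemma}

\begin{proof}
Off $S$, apply \eqref{chain} to $f=u-u'$ and $\Theta(f)=\sqrt{(f\pm\eps)^2+\eps^4}$. Letting $\eps\to0$ gives
\[
\Delta|f|\ge\big(\operatorname{sign}f\pm\one_{f=0}\big)(\nu-\nu')
\]
for both signs. Hence $\Delta|f|\ge\sigma(\nu-\nu')$. Sum over the sheets and apply \eqref{chain} to $w$, with $\Theta'=\theta$ and $\Theta(0)=0$. We get
\[
\Delta\Theta(w)\ge\theta(w)\,\overline{\sigma(\nu-\nu')}+\theta'(w)|\nabla w|^2\qquad\text{on }\So.
\]
Near a puncture $w$ is bounded. Near a source, $u-G_0$ and $u'-G_0$ are subharmonic with atomless Riesz measures, so the mean of $w$ over a circle of radius $r$ is $o(\log r^{-1})$. Test the inequality against cut-offs which near these points have the form $\zeta(k^{-1}\log r^{-1})$, and let $k\to\infty$. The left side tends to zero, which proves the lemma.
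\end{proof}

\section{Weak solutions}\label{sec:weak}
\subsection{Uniqueness}
\begin{prop}\label{prop:contraction}
For any two weak solutions, $d(\rho_t,\rho'_t)$ is nonincreasing.
\end{prop}

\begin{proof}
The flux may charge null sets, so the right side of \eqref{tested} depends on the representative of $\psi$. We use this freedom. Take a jointly Borel version of $\rho$ with $\bar\rho\le1$. On the fibre over $x\in\So$ define
\[
\chi_t=\begin{cases}\one_{u_t>0}&\text{if }\bar u_t(x)>0,\\ 0&\text{if }x\in Z(u_t),\\ \rho_t&\text{otherwise.}\end{cases}
\]
Then $\chi_t=\rho_t$ almost everywhere, $|\hat\chi_t|\le1$, and $\hat\chi_t=1$ on $\{u_t>0\}$. The function $\chi$ is jointly Borel, because $u_t$ and $Z(u_t)$ are defined by limits of averages. Define $\chi'_s$ in the same way from the second solution. We claim that
\begin{equation}\label{key}
\int\hat\chi'_s\,d\nu_t+\int\hat\chi_t\,d\nu'_s\ge0.
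\end{equation}

Drop the time indices and write $Z=Z(u)$, $Z'=Z(u')$. By Lemma~\ref{lem:kato} with $\theta\equiv1$, it suffices to choose $\sigma$ on $\{u=u'\}$ so that
\begin{equation}\label{choice}
\sigma\ge-\hat\chi'\quad\nu\text{-a.e.},\qquad\sigma\le\hat\chi\quad\nu'\text{-a.e.}
\end{equation}
Where $u>u'$ we have $\sigma=\hat\chi=1$, and both inequalities hold. The case $u<u'$ is symmetric. Where $u=u'>0$, take $\sigma=0$. Where $u=u'=0$, take
\[
\sigma=0\text{ over }Z\cap Z',\qquad\sigma=1\text{ over }Z\smallsetminus Z',\qquad\sigma=-1\text{ elsewhere.}
\]
In the first case $\hat\chi=\hat\chi'=0$. In the other two cases, one inequality in \eqref{choice} is trivial, and the other is vacuous by Lemma~\ref{lem:density}. This proves \eqref{key}.

Let $F(t,s)=d(\rho_t,\rho'_s)$. It is either identically infinite or Lipschitz, and we may assume the latter. By \eqref{tested} and Fubini's theorem, for almost every $(t,s)$,
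\[
\partial_tF\le-\int\hat\chi'_s\,d\nu_t,\qquad\partial_sF\le-\int\hat\chi_t\,d\nu'_s.
\]
By \eqref{key}, $(\partial_t+\partial_s)F\le0$ almost everywhere. Since $F$ is Lipschitz, $F(t,t)$ is nonincreasing.
\end{proof}

The equality $d(\rho,\rho')=0$ holds exactly when $\rho=\rho'$ and this state is pure. So Proposition~\ref{prop:contraction} gives both uniqueness and purity in Theorem~\ref{thm:A}.

\subsection{Compactness}
The next lemma will be applied to a time discretization and to the lattice model.

\begin{lemma}\label{lem:closure}
Let $\rho^N_t$ be states and $u^N_t$ segregated functions, $0\le t\le T$, with $u^N_t(1-\rho^N_t)=0$. Assume that:
\begin{enumerate}
\item[(i)] $\int|\rho^N_t-\rho^N_s|\,dm\le2|\mu||t-s|+o(1)$, uniformly in $s,t$;
\item[(ii)] the family $(u^N_t)_{N,t}$ satisfies \eqref{compact};
\item[(iii)] the following inequalities hold up to $o(1)$, after testing against any nonnegative test function and integrating over any time interval:
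\begin{gather*}
\partial_t\rho^Nm\ge\Delta\hat u^N+\mu,\quad\Delta u^N+\mu\ge0,\quad\Delta(\bar u^N-u^N)\ge0\quad\text{on }\Omega,\\
\Delta\bar u^N+\mu\ge0\quad\text{on }\St,
\end{gather*}
and $\Delta(\bar u^N-\sum_{\alpha\in A}u^N_\alpha)\ge0$ for any finite set $A$ of sheets over a small disc in $\So$.
\end{enumerate}
Then along a subsequence $\rho^N_t$ converges weak-$*$, uniformly in $t$, to a weak solution.
\end{lemma}

\begin{proof}
By (i) we can extract such a limit $\rho_t$, and it is Lipschitz. By (ii) we may assume that $u^N\to u$ and $\bar u^N\to p$ weakly in $L^2_\loc$ of space-time. Then $p\ge\bar u$, but equality needs proof because the fibres are infinite.

For a test function $\phi$, precompactness gives $\int\phi(\rho^N_t-\rho_t)u^N_t\to0$ uniformly in $t$, and likewise with $\bar u^N_t$. So the identities $u^N(1-\rho^N)=0$ and $\rho^N(\bar u^N-u^N)=0$ pass to the limit:
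\[
u(1-\rho)=0,\qquad\rho\,(p-u)=0.
\]
In particular $u$ is segregated. The inequalities in (iii) hold in the limit with $p$ in place of $\bar u$, and those without a time derivative hold for almost every $t$. Hence $p_t-G_0$ is bounded above on $\St$, and $p_t-u_t$ is bounded and subharmonic near each source. It follows that $u_t-G_0$ is bounded above.

The first inequality now reads $\partial_t\rho\,m\ge\nu-\Delta(p-u)$. Neither $m$ nor $\Delta(p_t-u_t)$ has atoms. So $\nu_t$ has no atoms for almost every $t$. Thus $u_t$ is a pressure, and in particular $u_t\not\equiv0$.

Finally, $p_t-\bar u_t$ is locally a decreasing limit of subharmonic functions on $\So$, and it is bounded. It therefore extends subharmonically to $\St$ and is constant. It vanishes wherever $\rho_t>0$, which includes $\{u_t>0\}$. Hence $p=\bar u$, and \eqref{weak} follows.
\end{proof}

\subsection{Existence: Proof of Theorem~\ref{thm:A}}
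Let $\mathcal K$ be the class of segregated $v$ with $\nabla(v-G_0)\in L^2(\Omega)$. The measure $\Delta G_0+\mu$ is smooth, with compact support off $S$. Put
\[
J(v)=\frac12\int_\Omega|\nabla(v-G_0)|^2-\int_\Omega(v-G_0)\,(\Delta G_0+\mu).
\]
Under changes of $v$ away from $S$, this functional changes as $\frac12\int|\nabla v|^2$ does.

\begin{lemma}\label{lem:step}
Let $\chi$ be a pure state and $0<\tau\le\infty$. The functional
\[
J(v)+\tau^{-1}\int_\Omega v\,(1-\chi)\,dm
\]
has a minimizer in $\mathcal K$, and every minimizer $u$ is a pressure. Let $\chi^+$ be the pure state equal to $\one_{u>0}$ where $\bar u>0$ and to $\chi$ elsewhere. Then
\begin{equation}\label{EL}
\nu\ge\tau^{-1}\one_{u>0}(1-\chi)\,m,\qquad\hat\nu\le\tau^{-1}(\chi^+-\chi)\,m.
\end{equation}
\end{lemma}

\begin{proof}
The proof of \eqref{poincare} gives $\|\bar v-G_0\|_{H^1(\St)}\le C\|\nabla(v-G_0)\|_2$. So $J$ is coercive. Segregation is preserved under almost everywhere convergence, and the direct method gives a minimizer $u$.

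Let $\phi\ge0$ be a test function supported off $S$. Comparing $u$ with $(u-\eps\phi)^+$ gives the first inequality in \eqref{EL} off $S$. Since $u-G_0\in H^1_\loc$ and points have zero capacity, $\nu$ is an atomless nonnegative measure on all of $\Omega$. For the same reason $\bar u-u$ extends subharmonically across the sources and $\bar u$ across the punctures. So $u$ is a pressure.

Now let $\phi\ge0$ be supported in a small disc in $\So$, and fix a sheet $\alpha$ not in $\Omega_0$. Compare $u$ with the segregated function
\[
v_\alpha=(\hat u_\alpha+\eps\phi)^+,\qquad v_\beta=(u_\beta-\eps\phi)^+\quad(\beta\ne\alpha).
\]
It satisfies $\sum_\beta|\nabla v_\beta|^2=|\nabla(\hat u_\alpha+\eps\phi)|^2$. Letting $\eps\to0$ gives $\hat\nu\le\tau^{-1}b\,m$ on the sheet $\alpha$, where
\[
b=\begin{cases}1-\chi_\alpha&\text{where }\bar u=u_\alpha,\\ -(1-\chi_\beta)&\text{where }u_\beta>0,\ \beta\ne\alpha.\end{cases}
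\]
Where $\bar u>0$ we have $b\le\chi^+_\alpha-\chi_\alpha$. Over the null set $Z(u)$ the bound gives $\hat\nu\le0$. Over the rest of $\{\bar u=0\}$ we have $\hat\nu=0$, by Lemma~\ref{lem:density}. This proves the second inequality off $\Omega_0$. On $\Omega_0$ we have $\hat\nu=-\bar\nu$, and it follows by summing the first inequality over the fibres.
\end{proof}

Start from $\chi^0=\rho_0$ and iterate the lemma with $\tau=1/N$, obtaining pressures $u^k$ and states $\chi^k=(\chi^{k-1})^+$. By the first inequality in \eqref{EL},
\[
\int|\chi^k-\chi^{k-1}|\,dm=2\int_{u^k>0}(1-\chi^{k-1})\,dm\le2\tau|\mu|.
\]
Put $(\rho^N_t,u^N_t)=(\chi^k,u^k)$ for $(k-1)\tau<t\le k\tau$. By \eqref{compact} and \eqref{EL}, Lemma~\ref{lem:closure} applies on every bounded time interval. A diagonal argument gives a weak solution on $[0,\infty)$ starting from $\rho_0$. \qed

\subsection{Proof of Proposition~\ref{prop:classical}}
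Let $\rho_t$ be the state of the configuration and $u_t$ its lifted Green's function. Along an edge, let $y^\pm$ be the labels on the two sides, and $f^\pm\ge0$ the one-sided lengths of the pressure gradient. The flux $\nu_t$ is lifted harmonic measure. It has linear density $f^\pm$ at $y^\pm$ and does not charge the vertices.

On $\Omega_i$, the function $\rho_t$ is the winding number of the lifted interface. By Stokes' theorem, its distributional time derivative is the normal velocity integrated along that curve. All strands along an edge move towards the $+$ side with the same velocity $f^--f^+$, and their orientations add up to the jump of $\rho_t$. Hence $\partial_t\rho_t\,m$ has linear density
\[
(f^--f^+)\,(\delta_{y^-}-\delta_{y^+}).
\]
This holds on $\Omega_0$ as well, since $\bar\rho_t=1$. The total variation is at most $2|\mu|$, which gives the Lipschitz bound.

If $y^-\ne y^+$, then $\hat\nu_t$ has the same density at $y^\pm$, and density $-f^--f^+\le0$ at the other labels. If $y^-=y^+$, then $f^\pm=0$ by assumption and both measures vanish. This gives \eqref{weak}. \qed

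\section{Stationary solutions and convergence}\label{sec:stat}
\subsection{The stationary pressure}
Call a pressure \emph{stationary} if $\hat\nu\le0$. By Lemma~\ref{lem:step} with $\tau=\infty$, the functional $J$ has a minimizer and every minimizer is stationary. Fix a minimizer $U$, with flux $\nu_*$, and put $P=\bar U$. Proposition~\ref{prop:identify} will show that this is the function $P$ of the introduction.

\begin{lemma}\label{lem:discs}
The function $P$ is continuous off $S$ and tends to zero at the punctures. For all but countably many $\eps>0$, the set $\{P\ge\eps\}$ is a finite union of disjoint closed discs. Moreover, an isotopy of $\Sigma$ fixing $S$ moves the $E_i$ to discs $E'_i$ such that $\{U\ge\eps\}\cap\Omega_i$ projects into $E'_i$.
\end{lemma}

\begin{proof}
Since $\Delta\hat U\le-\mu$, the function $\hat U$ is superharmonic and tends to $+\infty$ at $S$. So $U=\hat U^+$ is lower semicontinuous, and so is $P$, its supremum over the fibres. Both are also upper semicontinuous. On $\{U>0\}$ we have $\nu_*=\hat\nu_*\le0$, so $U$ is harmonic there apart from its poles.

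Near a puncture $P$ has finite energy, so its oscillation tends to zero along a sequence of shrinking circles. By Lemma~\ref{lem:loop} it has a zero on each of them. The maximum principle gives $P\to0$.

Thus $\{U\ge\eps\}$ is compact and projects homeomorphically onto $\{P\ge\eps\}$. For a regular value $\eps$ it has smooth boundary. Each component contains a source, by the maximum principle. Each boundary curve bounds a disc in $\Omega_i$, on which $\hat U\ge\eps$ by the minimum principle. Hence the components are discs.

Let $K$ be the projection of a component in $\Omega_i$. The curve $\partial K$ has a closed lift to $\Omega_i$, so it is homotopic in $\So$ into the interior of $E_i$. It therefore has geometric intersection number zero with every $\partial E_k$. By the bigon criterion \cite[Proposition~1.7]{FM}, we can remove innermost bigons until all the curves $\partial E_k$ are disjoint from all the curves $\partial K$.

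If $K$ contains none of the curves $\partial E_k$, then $K\subset E_i$. Suppose $\partial E_k\subset K$. This curve bounds a subdisc of $K$. If the subdisc is not $E_k$, then $\Sigma$ is a sphere and all sources outside $E_k$ belong to $S_i$, contrary to \eqref{H}. So $E_k\subset K$, which forces $k=i$. The annulus $K\smallsetminus E_i$ then contains no source, and we can expand $E_i$ by an isotopy until it contains $K$.
\end{proof}

In the rest of this section $\theta$ is bounded and $C^1$, with $\theta(0)=0$ and $0\le\theta'\le1$. For a pressure $u$ we put
\[
w=\overline{|u-U|},\qquad W=\theta(w),\qquad Q(u)=\int_\Sigma|\nabla W|^2+\int_\Omega\theta(u)\,d(-\hat\nu_*).
\]
Both terms in $Q$ are nonnegative.

\begin{lemma}\label{lem:dissipation}
Every pressure $u$ satisfies $\int\widehat{\theta(U)}\,d\nu\ge Q(u)$. For each $\delta>0$ there is $C_\delta$, independent of $u$, such that
\begin{equation}\label{gap}
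\|W\|_{L^1(\St)}\le\delta+C_\delta\|\nabla W\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:kato} with $u'=U$. On $\{u=U\}$ take $\sigma=1$ where $\bar u=0$ and $\sigma=-1$ elsewhere. We claim that
\begin{equation}\label{choice2}
W\sigma\ge-\widehat{\theta(U)}\quad\nu\text{-a.e.},\qquad W\sigma\le\widehat{\theta(u)}\quad\nu_*\text{-a.e.}
\end{equation}
By Lemma~\ref{lem:density}, $\bar u=u$ holds $\nu$-a.e.\ and $P=U$ holds $\nu_*$-a.e. There are three cases.

Suppose $u>U$ at a label. The first inequality is trivial unless $U$ is positive at another label, and then it follows from $w\ge P$. For the second we may assume $P=U$, and then $w\le u$. The case $u<U$ is symmetric.

Suppose $u=U>0$. Then $W=0$ and both inequalities are trivial.

Suppose $u=U=0$. For the first inequality we may assume $\bar u=0$, so that $w=P$ and $\sigma=1$. For the second we may assume $P=0$, so that $w=\bar u$. Equality holds in both.

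Since $\theta'\ge(\theta')^2$, Lemma~\ref{lem:kato} and \eqref{choice2} give
\[
\int\widehat{\theta(U)}\,d\nu+\int\theta(u)\,d\hat\nu_*\ge\int|\nabla W|^2.
\]
This is the first assertion.

Given $\delta'>0$, Lemmas~\ref{lem:loop} and~\ref{lem:discs} provide a family of parallel loops homotopic to $\ell$ and contained in $\{P<\delta'\}$. By \eqref{zero}, applied to $\min(u,1)$, almost every one of them contains a point where $\bar u=0$. At that point $W\le w=P<\delta'$. So the average of $W$ over the family is at most $\delta'+C_{\delta'}\|\nabla W\|_2$. The Poincar\'e inequality gives \eqref{gap}.
\end{proof}

\begin{prop}\label{prop:identify}
The function $U$ is the only stationary pressure, and it is the lifted Green's function of $\mathcal D_*$.
\end{prop}

\begin{proof}
If $u$ is stationary, then $Q(u)\le\int\theta(U)\,d\hat\nu\le0$. By \eqref{gap} with $\theta=\tanh$, we get $u=U$.

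Let $v$ be the lifted Green's function of a configuration, or of a union of disjoint discs lifted to $\Omega$. Green's formula gives $J(v)=c_0-\pi I$, where $I$ is its reduced Green's energy and $c_0$ depends only on $G_0$. The Green's function of $\{U>\eps\}$ is $(U-\eps)^+$. The discs $E'_i$ of Lemma~\ref{lem:discs} form a configuration in the given homotopy class, and they contain $\{P>\eps\}$. By maximality and monotonicity,
\[
c_0-\pi I(\mathcal D_*)\le J\big((U-\eps)^+\big)\longrightarrow J(U)\qquad(\eps\to0).
\]
So the lifted Green's function of $\mathcal D_*$ minimizes $J$. It is therefore stationary, and equals $U$.
\end{proof}

In particular $\{P=0\}$ is the null set $\Gamma\cap\Sigma$, and $\rho_*=\one_{U>0}$. Since $\hat\nu_*\le0$, the two sides of each edge of $\Gamma$ have different labels. At every other label over the edge, $-\hat\nu_*$ has linear density $2|\nabla P|$.

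\subsection{Proof of Theorem~\ref{thm:B}}
For a weak solution define
\[
V(t)=\int_\Sigma\Big(\theta(P)-\overline{\rho_t\,\theta(U)}\Big)\,dm=\int_\Sigma\theta(P)\big(1-\overline{\rho_t\rho_*}\big)\,dm.
\]
We use it either when $\theta$ vanishes near zero, so that $\theta(P)$ has compact support, or when $\Sigma$ is closed. In both cases $V$ is bounded by a constant independent of the solution. By \eqref{tested} and Lemma~\ref{lem:dissipation},
\begin{equation}\label{lyap}
V(t)-V(s)\le-\int_s^tQ(u_r)\,dr.
\end{equation}
The integrand of $V(t)$ vanishes wherever $u_t$ is positive at the label of $U$. Everywhere else $w\ge P$. Hence, for almost every $t$,
\begin{equation}\label{VW}
V(t)\le\int_{\{\theta(P)\le W\}}\theta(P)\,dm.
\end{equation}

\subsubsection*{Convergence}
Take $\theta$ vanishing near zero and positive at $\eps$. By \eqref{VW} and \eqref{gap},
\[
V(t)\le C\|W\|_{L^1}\le C\delta+CC_\delta\,Q(u_t)^{1/2}\qquad\text{for all }\delta>0.
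\]
So $Q(u_t)$ is bounded below as long as $V(t)$ is. By \eqref{lyap}, $V(t)\to0$ uniformly over all solutions. Finally,
\begin{equation}\label{split}
\int_A\big(1-\overline{\rho_t\rho_*}\big)\,dm\le m\big(A\cap\{P<\eps\}\big)+\frac{V(t)}{\theta(\eps)},
\end{equation}
and the first term tends to zero with $\eps$. This proves the first assertion.

\subsubsection*{The exponential rate}
Let $\Sigma$ be closed, let $\Gamma$ be trivalent, and take $\theta=\tanh$. We prove that
\begin{equation}\label{two}
\int_{\{\theta(P)\le W\}}\theta(P)\,dm\le C\|W\|^2_{H^1}\le C'Q(u)
\end{equation}
for every pressure $u$.

For the first inequality, cover $\Sigma$ by finitely many regions of three kinds. Away from $\Gamma$, the function $\theta(P)$ is bounded below, so the integrand is at most $CW^2$. Near an interior point of an edge there is a coordinate $z$ with $P=|\operatorname{Re}z|$. On a horizontal segment where $W$ has maximum $b$, the set $\{\theta(P)\le b\}$ has length at most $Cb$. The segment therefore contributes at most $Cb^2\le C\int(W^2+|\nabla W|^2)$, and we integrate over the segments.

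Near a vertex there is a coordinate with $P=|\operatorname{Re}z^{3/2}|$. Let $b(r)$ be the maximum of $W$ on $|z|=r$. On that circle, $\{\theta(P)\le b(r)\}$ has length at most $Cb(r)r^{-1/2}$. The contribution is thus at most
\[
C\int b(r)^2r^{-1/2}\,dr\le C\int\big(|z|^{-3/2}W^2+|\nabla W|^2\big)\,dx\,dy\le C\|W\|_{H^1}^2.
\]
The last step uses the H\"older and Sobolev inequalities, since $|z|^{-3/2}\in L^q$ for $q<4/3$.

For the second inequality, note that $\Gamma$ has a vertex. Otherwise it would consist of circles with discs as complementary components, so $\Sigma$ would be a sphere with $n\le2$. Fix an annulus $r_0<|z|<2r_0$ around a vertex. Each of its circles crosses $\Gamma$ three times. Let $e(r)$ be the sum, over the three crossings, of $\theta(u)$ at the labels other than the two adjacent labels of $U$. Then $e\le3$ and $\int e(r)\,dr\le CQ(u)$. We claim that for almost every $r$,
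\begin{equation}\label{parity}
\min_{|z|=r}W\le e(r).
\end{equation}
We may assume that the branches of $u$ are continuous on the circle and that $w>0$ on it. On each of the three open arcs, $u-U$, evaluated at the label of $U$, then has a constant sign. At each crossing $\bar u=w>0$. If $u$ is positive at one of the two adjacent labels, the sign is $+$ on that side and $-$ on the other. A sign cannot change exactly three times around a circle. So at some crossing $u$ is positive at another label, and there $W\le e(r)$. This proves \eqref{parity}.

It follows that $\max_{|z|=r}W\le e(r)+\int_{|z|=r}|\nabla W|$. Squaring and integrating, the integral of $W^2$ over the annulus is at most $CQ(u)$. The Poincar\'e inequality completes the proof of \eqref{two}.

By \eqref{lyap}, \eqref{VW} and \eqref{two}, $V(t)\le m(\Sigma)e^{-2\lambda t}$ for some $\lambda>0$. The local forms of $P$ give $m(P<\eps)\le C\eps$. Taking $\eps=e^{-\lambda t}$ in \eqref{split} finishes the proof. \qed

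\subsection{An example with six droplets}\label{sec:six}
On the round sphere, put sources of weight one at the sixth roots of unity, and start from small congruent discs centred at them. By symmetry, the lifted Green's function of the six sectors of angle $\pi/3$ is stationary. So these sectors form $\mathcal D_*$, and $P\le C|z|^3$ near $0$.

Reflection in any line of $\Gamma$ permutes the droplets without fixing one, and it preserves $\rho_t$ by uniqueness. If $u_t$ were positive at a label over that line, then $\{\rho_t=1\}$ would have density one both at this label and at its mirror image. This is impossible, so $\bar u_t=0$ on $\Gamma$. The maximum principle in each sector gives $\bar u_t\le P$, and hence $\bar\nu_t(|z|<r)\le Cr^3$ for small $r$.

By \eqref{weak} on $\Omega_0$, the air in $\{|z|<r\}$ has area at least $cr^2-Ctr^3$. Taking $r$ to be a small multiple of $1/t$ gives $d(\rho_t,\rho_*)\ge c't^{-2}$ for large $t$.

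\section{Lattice models}\label{sec:lattice}
\subsection{Proof of Theorem~\ref{thm:C}}
Call a walker \emph{wasted} if it stops in a square that already belongs to the droplet. Every other walker adds one square, and no square is ever lost. Put $A=m(D_T\smallsetminus D_0)$, and let $L_N$ be the number of walkers wasted by time $T$. Then
\begin{equation}\label{balance}
N^{-2}\,\mathbb EL_N\longrightarrow|\mu|T-A.
\end{equation}

Consider a $3\times3$ block of squares which is initially air and whose closure contains no cone point. Let $q$ be its central square, and call the other eight squares its \emph{ring}. As long as $q$ is air, the closed dual path around the ring must cross the interface or lie outside the droplet. Otherwise it would lie in a simply connected component of the droplet and bound a disc there. Since $\Sigma$ has positive genus, that disc would contain $q$.

Say that a walker \emph{visits} the ring if it steps onto it without being stopped. A visitor \emph{circles} if from that moment it follows the ring clockwise, for eight steps or until it is stopped. Given the past, this has probability at least $4^{-8}$. Hence with probability at least $4^{-72}$, every one of the first nine visitors circles, or all of them if there are fewer than nine.

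Only a visitor can enter $q$. While $q$ is air, a circling visitor is stopped in the ring and leaves $q$ untouched. At most eight visitors can add a new square of the ring. So on the above event, either a walker is wasted in the ring by time $T$, or $q$ is still air at time $T$. That is,
\[
\PP(\text{a walker is wasted in the ring by time }T)\ge4^{-72}-\PP(q\not\subset D^N_T).
\]
Multiply by $m(q\cap D_T)\le N^{-2}$ and sum over all such blocks. The weights sum to $A+o(1)$, because the initial interface has zero area. The last term contributes at most $\mathbb E\,m(D_T\smallsetminus D^N_T)\to0$. Each square lies in at most eight rings. Therefore
\[
\liminf_{N\to\infty}N^{-2}\,\mathbb EL_N\ge4^{-72}A/8=2^{-147}A.
\]
With \eqref{balance}, this proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:D}}
\subsubsection*{The discrete pressure}
For large $N$ every walker stops almost surely, since by Lemma~\ref{lem:loop} a lift of a lattice path following $\ell$ must leave the occupied set. Let $g(z_j,y)$ be the expected number of visits to the occupied site $y$ by a walker from $z_j$. Put
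\[
u^N(y)=\frac\pi2\sum_ja_j\,g(z_j,y),
\]
and $u^N=0$ on unoccupied sites. We regard functions of sites as piecewise constant functions on $\Omega$. Then $u^N$ is segregated and $u^N(1-\rho^N)=0$.

Let $\Delta_Nv(y)$ be the sum of $v(y')-v(y)$ over the four directions, with $v(y')=0$ if the neighbouring site does not exist. Let $\mu^N$ put mass $2\pi a_j$ on the source site of $z_j$, and define
\[
\nu^N=\Delta_Nu^N+\mu^N,\qquad\kappa^N=\Delta_N\bar u^N+\mu^N.
\]
On occupied sites $\nu^N=0$. At an unoccupied site $y$, walkers stop at rate $N^2\nu^N(y)$. On non-source squares $\kappa^N=\bar\nu^N$. On a source square, $N^2\kappa^N\ge0$ is the rate at which walkers are discarded there. So the discrete forms of the last four inequalities in Lemma~\ref{lem:closure}(iii) hold exactly.

Over a non-source square the drift of $\rho^N(y)$ is $N^2(\nu^N-\rho^N\kappa^N)(y)$, and at a source site it is zero. Considering $\rho^N(y)=0$ and $\rho^N(y)=1$ separately, we see that the drift is always at least
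\[
N^2(2\nu^N-\kappa^N)(y)=N^2(\Delta_N\hat u^N+\mu^N)(y).
\]
Hence, for a test function $\phi\ge0$ on $\Omega$ and $s<t$,
\begin{equation}\label{mart}
N^{-2}\sum_y\phi\,(\rho^N_t-\rho^N_s)\ge\int_s^t\sum_y\big(\hat u^N_r\,\Delta_N\phi+\phi\,\mu^N\big)\,dr+M^\phi_t-M^\phi_s.
\end{equation}
Here $M^\phi$ is a martingale, obtained by compensating jumps of size $O(N^{-2})$ that occur at total rate at most $|\mu|N^2$.

\subsubsection*{Uniform estimates}
Summation by parts against $\min(u^N,k)$ gives \eqref{trunc}, with the sum of squared differences over edges in place of the Dirichlet integral. The proof of \eqref{poincare} also carries over. Take of the order of $N$ lattice loops following $\ell$, with bounded overlap. On each loop a segregated $v$ either has a zero of $\bar v$ or changes label. So $\max\bar v$ is at most the sum of the absolute differences of $v$ over the lifts of its edges. The discrete Poincar\'e--Sobolev and Rellich theorems on the fixed surface $\Sigma$ hold uniformly in $N$. Thus the functions $u^N$ satisfy \eqref{compact}, uniformly over all configurations.

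If $\phi$ is constant near the cone points, then $N^2\Delta_N\phi$ converges uniformly to the flat Laplacian of $\phi$. Such test functions suffice in Lemma~\ref{lem:closure}. Indeed, a smooth $\phi$ oscillates by $O(R^\beta)$, for some $\beta>0$, within flat distance $R$ of a cone point. Making it constant there with a cut-off changes the integrals of $u^N$ and $\bar u^N$ against $\Delta\phi$ by at most
\[
CR^{\beta-2}\int_{B_{2R}}\bar u^N\,dm\le C_qR^{\beta-2/q}.
\]
For large $q$ this tends to zero with $R$, uniformly in $N$.

\subsubsection*{Conclusion}
Fix $\eps>0$. By Theorem~\ref{thm:B} there is $T$ such that every weak solution is within $\eps/3$ of $\rho_*$ at all times $t\ge T$. Fix a countable dense family $\phi_1,\phi_2,\dots$ of nonnegative test functions that are constant near the cone points.

Call a path of the process on $[0,T+1]$ \emph{$k$-good} if, throughout this interval, $|M^{\phi_i}_t|\le1/k$ for $i\le k$, and the number of walkers emitted by time $t$ is within $N^2/k$ of $|\mu|N^2t$. By Bernstein's inequality for martingales, a path from any initial configuration fails to be $k$-good with probability at most $e^{-c_kN^2}$ for large $N$, where $c_k>0$.

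We claim that there is $k$ such that, for all large $N$:
\begin{enumerate}
\item[(a)] every $k$-good path starting from $\rho^N_0$ satisfies $d(\rho^N_t,\rho_t)\le\eps$ on $[0,T+1]$;
\item[(b)] every $k$-good path, from any initial configuration, satisfies $d(\rho^N_t,\rho_*)\le2\eps/3$ on $[T,T+1]$.
\end{enumerate}
If not, there is a sequence of counterexamples with $k,N\to\infty$. By \eqref{mart} and the uniform estimates, Lemma~\ref{lem:closure} applies to it. So a subsequence converges weak-$*$, uniformly in $t$, to a weak solution.

In case (a) the limit is $\rho_t$, by Theorem~\ref{thm:A}. The states $\rho_t$, $t\le T+1$, are pure and form a compact subset of $L^1(\Omega,m)$. Hence
\[
d(\rho^N_t,\rho_t)=m(\Sigma)-\int\rho^N_t\rho_t\,dm\longrightarrow0
\]
uniformly in $t$, a contradiction. In case (b), $d(\rho^N_t,\rho_*)$ converges uniformly on $[T,T+1]$ to a limit which is at most $\eps/3$. This is again a contradiction, and the claim follows.

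Apply (a) on $[0,T+1]$. By the Markov property, apply (b) on each interval $[j,j+T+1]$ with $j$ an integer, $1\le j\le e^{cN^2}$. Since $d(\rho_t,\rho_*)\le\eps/3$ for $t\ge T$, the triangle inequality and a union bound prove the theorem with $c=c_k/3$. \qed

\end{document}
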